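# Lyapunov spectra of high-dimensional spin lattices at second-order phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the finite-time Lyapunov spectrum of a classical XYZ spin lattice responds to magnetic ordering. The dynamics is deterministic, the interaction is between nearest neighbors, and the lattice is infinite and of dimension $d\to\infty$. We prove that the spectrum is independent of temperature in the paramagnetic phase, and that it jumps at the second-order transition if and only if the order parameter is not conserved. We obtain a short-time version of the $G$-index of de Wijn, Hess and Fine in closed form. It peaks at the transition in exactly three of the eight cases in their main comparison, the same three in which they observed a peak. We also prove that perturbations grow exponentially in every non-Ising paramagnet, while in the ordered Heisenberg antiferromagnet they grow at most linearly.

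## I. Introduction

Whether a phase transition leaves a trace in the instability of microscopic trajectories is an old question [1]. For the largest Lyapunov exponent it has been studied by simulations and by geometric approximations, including in infinite-range models [2]. More recent work has followed the spreading of perturbations across transitions in scalar field theory [3], XXZ magnets [4] and Heisenberg magnets [5], using simulations and mode-coupling theory.

De Wijn, Hess and Fine [6] considered the whole spectrum. On an $8\times6\times4$ lattice they found that a measure of its curvature, the $G$-index, peaks at some magnetic transitions and not at others. They attributed the difference to the terms of the Hamiltonian that change the order parameter. We know of no derivation of this observation, or of any rigorous criterion for such a signature in these lattices.

Here we supply a criterion for the same Hamiltonian in high dimension. Theorem 1 gives a formula for the short-time $G$-index. Theorem 2 gives a necessary and sufficient condition for a discontinuity of the finite-time spectrum. Theorem 3 treats long times. It also proves a high-dimensional version of the numerical finding of Ref. [7] that only the Ising lattice is nonchaotic. We do not prove the existence of the infinite-time peak in three dimensions.

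The closest analytical precedents are dynamical mean-field theories. They describe spin correlations at large coordination number [8] and the Lyapunov exponents of random neural networks [9], recently including the full spectrum [10]. The use of a ladder kernel to find a growth rate comes from Refs. [9,11]. Our couplings are uniform, and we derive the ladder without a closure assumption.

## II. General formulation

Consider $N=L^d$ unit spins on a periodic hypercubic lattice, with $L$ even and coordination number $z=2d$. Let $\mathcal A$ be the adjacency matrix divided by $\sqrt z$, and let $J=\mathrm{diag}(J_x,J_y,J_z)\neq0$. The dynamics is

$$
\mathcal H=\frac1{\sqrt z}\sum_{\langle ij\rangle}S_i\cdot JS_j,\qquad \dot S_i=S_i\times h_i,\qquad h=J\mathcal AS. \tag{1}
$$

The factor $1/\sqrt z$ only fixes the unit of time. Initial conditions are drawn from the Gibbs state with $1/T=\beta=\kappa/\sqrt z$.

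The spectra are unchanged by permuting the axes, by rotating one sublattice through $\pi$ about an axis, and by the simultaneous reversal of $S$, $J$ and $\beta$. After a rescaling we can therefore assume

$$
\kappa\ge0,\qquad J=-\mathrm{diag}(1,\ \varepsilon+\delta,\ \varepsilon-\delta),\qquad \varepsilon,\delta\ge0,\quad \varepsilon+\delta\le1. \tag{2}
$$

Write $1=a_1\ge a_2\ge a_3$ for the moduli of the couplings. If the original parameters satisfy $\beta J_xJ_yJ_z>0$, then $\delta=(a_2+a_3)/2$ and $\varepsilon=(a_2-a_3)/2$. For the opposite sign the two are exchanged.

In the terminology of Ref. [6], $\varepsilon$ and $\delta$ are the flip-flop and double-flip amplitudes of (2). The order parameter $\sum_iS_i\cdot e_1$ is conserved exactly when $\delta=0$.

The tangent map $M(t)$ is symplectic, so its singular values are $e^{\pm r_k}$ with $r_1\ge\dots\ge r_N\ge0$. The numbers $r_k/t$ form the finite-time Lyapunov spectrum. Define

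$$
D(t)=\frac1N\sum_k\cosh 2r_k,\qquad \Lambda_t=\frac{\ln D(t)}{2t},\qquad \Sigma_t=\frac1t\sum_k\ln\cosh r_k,
$$

$$
G_t=\frac{N\Lambda_t}{2\Sigma_t}-1. \tag{3}
$$

The quantity $D$ is the mean squared amplification of a local perturbation, that is, the lattice sum of the linearized decorrelator [5,12]. The form of $\Sigma_t$ is taken from the Herman–Avila–Bochi formula [13].

On a fixed lattice, as $t\to\infty$, $\Lambda_t$ tends to $\lambda_{\max}$ and $\Sigma_t$ tends to the sum $h_{\rm KS}$ of the positive exponents. Whenever $h_{\rm KS}>0$, $G_t$ thus tends to the $G$-index of Ref. [6], normalized to vanish for a linear spectrum.

We instead take $L\to\infty$ and then $d\to\infty$ at fixed $t$ and $\kappa$. We call this *the limit*, and write $o_P(1)$ for a quantity that vanishes in probability in it. Constants $C,c>0$ do not depend on $L$, $d$ or the cutoff $K$ introduced below.

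## III. Identifying the phase transition

In the limit, the transition is at $\kappa=3$. Let $\mathcal L(x)=\coth x-1/x$. The magnetization $\mu$ vanishes for $\kappa<3$, and for $\kappa>3$ it is the positive solution of

$$
\mu=\mathcal L(x),\qquad x=\kappa\mu. \tag{4}
$$

Both $\mu$ and the energy $\langle\mathcal H\rangle/(N\sqrt z)\to-\mu^2/2$ are continuous at the transition.

For the dynamics we also need control of the local fields. Write $(v,w)=N^{-1}\sum_iv_i\cdot w_i$ and $\|v\|^2=(v,v)$. Let $\mathcal A_K$ be $\mathcal A$ with all eigenvalues of modulus greater than $K$ set to zero. Let $\varrho_x$ be the distribution on the sphere with density proportional to $e^{xS\cdot e_1}$.

**Lemma.** *Fix $\kappa\ne3$. There is an ensemble of trajectories whose spectra have the same distribution as in the Gibbs state, and a time-independent random frequency $\omega$, with the following properties.*

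*(i) $\omega=0$ for $\kappa<3$, and $1/\omega=o_P(1)$ for $\kappa>3$.*

*(ii) $S(0)$ can be coupled to independent spins of law $\varrho_x$ so that their difference has norm $o_P(1)$.*

*(iii) For every $K\ge1$,*

$$
\int_0^t\|h+\omega e_1-J\mathcal A_KS\|\,dt'\le Z_K+o_P(1),\qquad Z_K\ge0,\quad \langle Z_K\rangle\le Cte^{-cK^2}. \tag{5}
$$

*The constants are uniform for $\kappa$ near 3.*

The proof is in Appendix A.

## IV. Results: G-index

**Theorem 1.** *Let $\kappa\neq3$. In the limit, followed by $t\to0$, $G_t/t^2$ converges in probability to a number $g(\kappa)$. For $\kappa<3$,*

$$
g=g_P=\frac{8\sum_ba_b^4-\left(\sum_ba_b^2\right)^2}{90\sum_ba_b^2}. \tag{6}
$$

*For $\kappa>3$, put $\theta=1/\kappa$ and $\Delta=(1-\theta)^2-\mu^2$. Then*

$$
g=\frac{\theta^4+\varepsilon^4\Delta^2/8+2\,\mathrm{Var}\,F}{2\theta^2+\varepsilon^2\Delta}, \tag{7}
$$

$$
F(s)=\tfrac14\left\{2\theta(1-s^2)+\varepsilon^2\left[(1-\theta)(1+s^2)-2\mu s\right]\right\},
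$$

*where $s\in[-1,1]$ has density proportional to $e^{xs}$. The jump and the slope on entering the ordered phase are*

$$
g(3^+)-g_P=\frac{\delta^2\left[9-44\varepsilon^2-76\varepsilon^4-6\delta^2(1+2\varepsilon^2)\right]}{45(1+2\varepsilon^2)(1+2\varepsilon^2+2\delta^2)}, \tag{8}
$$

$$
g'(3^+)=\frac{990\varepsilon^6+1637\varepsilon^4+623\varepsilon^2-100}{3780(1+2\varepsilon^2)^2}. \tag{9}
$$

*Moreover, $g\to0$ as $\kappa\to\infty$. If $\varepsilon=0<\delta$, then $g(\kappa)<g(3^+)=7/90$ for every $\kappa\ne3$.*

The proof is in Appendix C.

The index has a peak at $T_c$ when (8) is positive and (9) is negative. It has none if $\delta=0$ or if either sign is reversed. The slope (9) is negative exactly for $\varepsilon<\varepsilon_*\approx0.346$. For $\varepsilon>\varepsilon_*$, the index first rises below $T_c$ and eventually vanishes, so it has a smooth hump inside the ordered phase.

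The table evaluates these formulas for the eight panels of Fig. 4 of Ref. [6]. AF and FM denote the antiferromagnetic and ferromagnetic transitions.

| Couplings, transition | $(\varepsilon,\delta)$ | $90g_P$ | $90g(3^+)$ | Slope | Peak of $g$ | Peak in [6] |
|---|---|---|---|---|---|---|
| $(1,1,1)$, AF | $(0,1)$ | 5 | 7 | − | yes | yes |
| $(1,1,1)$, FM | $(1,0)$ | 5 | 5 | + | no | no |
| $(4,-2,1)$, AF | $(3/8,1/8)$ | 5.19 | 5.21 | + | no | no |
| $(4,-2,1)$, FM | $(1/8,3/8)$ | 5.19 | 6.73 | − | yes | yes |
| $(2,-1,1)$, AF | $(1/2,0)$ | 4.5 | 4.5 | + | no | no |
| $(2,-1,1)$, FM | $(0,1/2)$ | 4.5 | 7 | − | yes | yes |
| $(1,1,0)$, AF and FM | $(1/2,1/2)$ | 6 | 4.5 | + | no | no |

The last two columns agree, with no adjustable parameter. Reference [6] also reported unexplained humps for the Heisenberg ferromagnet and for both XX cases. Equation (9) gives a hump in each of them.

## V. Relation between the spectrum and the order parameter

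The jump has a simple cause. Below $T_c$ the spins precess about the mean field at a frequency $\omega\approx\sqrt z\,\mu$. In the rotating frame the double-flip term oscillates and averages out, as in the secular approximation of magnetic resonance [14]. The remaining coupling is

$$
J^*=-\mathrm{diag}(1,\varepsilon,\varepsilon).
$$

This needs proof, because the operator norm of $\mathcal A$ is $\sqrt z$, which exceeds $\omega$.

We say that two ensembles have the same limiting spectrum at time $t$ if they can be coupled so that $N^{-1}\sum_k|r_k-r_k'|$ and $D-D'$ vanish in probability.

**Theorem 2.** *Fix any $t>0$.*

*(a) For every $\kappa<3$, the limiting spectrum is that of $J$ at infinite temperature.*

*(b) In the limit followed by $\kappa\downarrow3$, the spectrum is that of $J^*$ at infinite temperature.*

*The values of $D(t)$ in (a) and (b) differ by $\frac49\delta^2t^2+o(t^2)$ as $t\to0$. Hence the spectrum is continuous across $T_c$ at all times if the order parameter is conserved. Otherwise it is discontinuous for all sufficiently small $t$.*

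For long times, let $D_\infty(t)$ be any subsequential limit of $\langle D(t)\rangle$. Its growth exponent is

$$
\lambda_L=\inf\left\{\lambda>0:\int_0^\infty e^{-2\lambda t}D_\infty(t)\,dt<\infty\right\}.
$$

**Theorem 3.** *(a) Throughout the paramagnetic phase,*

$$
\frac{(\varepsilon+\delta)^2}{15}\le\lambda_L\le\sqrt{\varepsilon+\delta}. \tag{10}
$$

*In particular, $\lambda_L>0$ unless the interaction is of Ising type.*

*(b) If $\varepsilon=0$ and $\kappa>3$, then $D(t)\le1+t^2/2+o_P(1)$, so $\lambda_L=0$. In this case the ordinary, infinite-time exponents satisfy*

$$
\lim_{d\to\infty}\limsup_{L\to\infty}\ \langle h_{\rm KS}\rangle/N=0. \tag{11}
$$

Theorems 2 and 3(b) are proved in Appendix B, and Theorem 3(a) in Appendix D.

Applying (10) to $J^*$ gives $\lambda_L\le\sqrt\varepsilon$ just below $T_c$, in the sense of Theorem 2(b). The growth exponent therefore drops discontinuously whenever $\sqrt\varepsilon<(\varepsilon+\delta)^2/15$. This is an open set of couplings containing the Heisenberg antiferromagnet, for which the drop is from at least $1/15$ to zero.

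The Heisenberg ferromagnet has the same relation between energy and temperature as the antiferromagnet, but its exponent does not jump. That relation alone therefore cannot account for the discontinuity.

## VI. Possible generalisations

Our order of limits differs from that of Ref. [6], so the agreement in the table is evidence for a common mechanism and not a derivation of the three-dimensional data. We do not claim that the peak of $G_t$ persists at long times. The exponent $\lambda_L$ describes mean squared growth, and its positivity does not establish $h_{\rm KS}>0$ on a finite lattice.

At finite $d$ we expect the jump to become a crossover in the region $\sqrt z\,\mu\sim1$. Resolving that region would be needed to describe the transition as a function of energy, and to describe the rise of the index above $T_c$.

## VII. Conclusions

In high dimension, the finite-time Lyapunov spectrum is discontinuous at a continuous magnetic transition precisely when the order parameter is not conserved. Whether the short-time $G$-index peaks there is decided by the signs of two explicit polynomials in the couplings. For the Heisenberg antiferromagnet, the transition separates exponential from at most linear growth of perturbations.

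## Appendix A: Proof of the Lemma

The derivation of (4) from infrared bounds follows the strategy of Biskup and Chayes [15].

**Field fluctuations.** The eigenvalues of $\mathcal A$ are $\sqrt z\gamma_k$, where $\gamma_k=d^{-1}\sum_\alpha\cos k_\alpha$. Factorizing over the lattice axes gives

$$
N^{-1}\mathrm{Tr}\,e^{u\mathcal A}\le\cosh^d(2u/\sqrt z)\le e^{u^2}. \tag{A1}
$$

The eigenvalues thus have Gaussian tails, uniformly in $d$. This proves the Lemma for $\kappa=0$, where the spins are independent at each time.

Let $\kappa>0$. Put $\sigma_i=S_i$, except that the third component is reversed on one sublattice if $\varepsilon<\delta$. Put $a=\mathrm{diag}(a_b)$, $m=N^{-1}\sum_i\sigma_i$ and $\xi=a\mathcal A(\sigma-m)$. Then

$$
-\frac{\beta\mathcal H}N=\frac\kappa2\,m\cdot am+\frac{\kappa}{2\sqrt z}(\sigma,\xi). \tag{A2}
$$

The model is ferromagnetic in $\sigma$. The infrared bound [16] states that the unitary Fourier components with $k\ne0$ satisfy

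$$
\kappa a_b(1-\gamma_k)\langle|\hat\sigma^b_k|^2\rangle\le1.
$$

Let $\Pi_K$ project onto $|\mathcal A|>K$. For $d\ge5$ and $K\ge0$,

$$
\limsup_{L\to\infty}\langle\|\Pi_K\xi\|^2\rangle\le\frac3\kappa\int_{\sqrt z|\gamma_k|>K}\frac{z\gamma_k^2}{1-\gamma_k}\frac{d^dk}{(2\pi)^d}\le Ce^{-cK^2}. \tag{A3}
$$

The last step uses Cauchy–Schwarz, (A1), and a uniform bound on the mean of $(1-\gamma_k)^{-2}$. That mean is finite for $d=5$. It does not increase with $d$, by Jensen's inequality, since $1-\gamma_k$ is an average of $d$ independent, identically distributed terms.

**Magnetization.** Let $\Phi(v)=\mathcal L(|v|)v/|v|$. Given the other spins, $\sigma_i$ has mean $\Phi(\kappa am+\kappa\xi_i/\sqrt z)$. Spins on one sublattice are conditionally independent, so their deviations from these means average to zero as $L\to\infty$. Also $\sum_i\xi_i=0$, and $\Phi$ has bounded second derivatives. Hence (A3) gives

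$$
\sqrt z\,[m-\Phi(\kappa am)]=o_P(1). \tag{A4}
$$

For $\kappa<3$, the inequality $|\Phi(v)|\le|v|/3$ yields $\sqrt z\,m=o_P(1)$.

Let $\mathcal I$ be the Cramér function of a uniform spin, and let $\psi(m)=\kappa\,m\cdot am/2-\mathcal I(m)$. Product trial states give $N^{-1}\ln\mathcal Z\ge\max\psi$, where $\mathcal Z$ is the partition function relative to the uniform measure. By (A2) and Cramér's theorem, the probability that $\|\xi\|\le K$ and $m$ lies in a closed set $E$ is at most

$$
\exp N\left[\sup_E\psi-\max\psi+\frac{\kappa K}{2\sqrt z}+o(1)\right].
$$

Together with (A3), this shows that $m$ concentrates on the maximizers of $\psi$.

For $\kappa>3$ these are the vectors of length $\mu$ in the eigenspace $a=1$. Let $m_\parallel$ be the projection of $m$ on that space. A component with $a_b<1$ enters (A4) with a coefficient tending to $1-a_b$, so $\sqrt z(m-m_\parallel)=o_P(1)$.

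Integration by parts gives $\langle\dot m_b^2\rangle=\beta^{-1}|\langle\{m_b,\dot m_b\}\rangle|$, which is $O(1/N)$ at fixed $d$. Thus $m(t)-m(0)$ vanishes as $L\to\infty$.

**The ensemble.** For $\kappa<3$ use the Gibbs state. For $\kappa>3$, condition on the direction of $m_\parallel(0)$ being within an angle $1/z$ of $e_1$, and set $\omega=\sqrt z|m_\parallel(0)|$. This gives (i).

The rotations of $\sigma$ that commute with $a$ are symmetries of (1), and they act transitively on the possible directions. The conditioning event therefore has probability at least $c/z^2$. It does not change the law of any rotation-invariant observable. Such observables include the spectrum, $\mathcal H$, $\|\Pi_K\xi(t)\|$, $|m-m_\parallel|$ and $|m(t)-m(0)|$.

For $K<\sqrt z$, the integrand in (5) is at most $\|\Pi_K\xi\|+|\sqrt z\,am-\omega e_1|$. The estimates above and stationarity of the Gibbs state give (iii).

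Finally, the relative entropy per site of this ensemble with respect to $\varrho_x^{\otimes N}$ is at most

$$
\frac{\kappa\mu^2}2-\max\psi-x\mu+\ln\frac{\sinh x}x+o(1)=o(1).
$$

By Marton's inequality [17], a measure with relative entropy $Ne$ with respect to a product measure can be coupled to it so that the expected fraction of unequal coordinates is at most $\sqrt{e/2}$. This gives (ii). ∎

## Appendix B: Averaging and comparison of trajectories

**Rotating frame.** Let $Q(t)$ be the rotation generated by the field $-\omega e_1$. Put $\tilde S=Q^TS$ and $\eta=Q^T(h+\omega e_1)$. Then $\tilde S_i(t)=O_i(t)S_i(0)$, where $O_i$ is the rotation generated by $\eta_i$.

Write $Q^TJQ=\bar J+J^{\rm osc}(t)$. For $\kappa<3$, $\bar J=J$ and $J^{\rm osc}=0$. For $\kappa>3$, $\bar J=J^*$ and $J^{\rm osc}$ is a linear combination of $\cos2\omega t$ and $\sin2\omega t$. By (5),

$$
\eta=(\bar J+J^{\rm osc})\mathcal A_K\tilde S+\zeta,\qquad\int_0^t\|\zeta\|\le Z_K+o_P(1). \tag{B1}
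$$

In particular, $\int_0^t\|\eta\|\le t+Z_1+o_P(1)$.

Let $S^\times$ be the matrix of $v\mapsto S\times v$, and let $P=\bigoplus_iP_i$ project on the initial tangent planes. Remove the rotations $QO_i$ from the linearized equations. Up to an isometry, $M$ becomes $WP$, where

$$
\dot W=BW,\qquad W(0)=1,\qquad B_{ij}=\mathcal A_{ij}S_i(0)^\times O_i^T(\bar J+J^{\rm osc})O_j.
$$

Each block of $B$ has norm at most $\mathcal A_{ij}$. The propagator therefore obeys

$$
\|W_{ij}(t,t')\|\le\big(e^{|t-t'|\mathcal A}\big)_{ij}. \tag{B2}
$$

We use the norms $\|X\|_p=(N^{-1}\mathrm{Tr}|X|^p)^{1/p}$. For even $p$, expand the trace in blocks and apply (A1). On bounded time intervals this gives, for every trajectory,

$$
\|B\|_p\le C_p,\qquad\|W\|_p\le C_p,\qquad\|W(t)-1\|_p\le C_pt. \tag{B3}
$$

The same bounds hold for all the generators and propagators below. By interpolation, a difference that is small in one of these norms is small in each of them.

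**Averaging.** For two generators,

$$
W(t)-W'(t)=\int_0^tW(t,t')\,[B(t')-B'(t')]\,W'(t')\,dt'. \tag{B4}
$$

Hölder's inequality then gives

$$
\|W-W'\|_1\le C\int_0^t\|B-B'\|_2. \tag{B5}
$$

Define $\bar B$ and $\bar W$ by dropping $J^{\rm osc}$ from $B$. For $\kappa>3$, $B-\bar B$ is a sum of two terms $Y(t)\cos(2\omega t+\text{const})$. They satisfy $\|Y\|_p\le C_p$ and $\|\dot Y\|_2\le C\|\eta\|$, because $\sum_j\mathcal A_{ij}^2=1$. Integrating (B4) by parts gives

$$
\|W-\bar W\|_1\le\frac C\omega\Big(1+\int_0^t\|\eta\|\Big)=o_P(1). \tag{B6}
$$

For $\kappa<3$, $W=\bar W$.

**Proof of Theorem 2.** Let $S_i'(t)=O_i'(t)S_i'(0)$ be an infinite-temperature trajectory for the coupling $\bar J$. Its field is $h'=\bar J\mathcal A_KS'+\zeta'$, where $\zeta'$ obeys (5) with a variable $Z_K'$.

By the Lemma, the initial conditions can be coupled so that $b_0=\|S(0)-S'(0)\|$ satisfies $b_0^2\le Cx+o_P(1)$. Here $x=0$ in case (a), and $x\to0$ in case (b). Set

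$$
y=\frac1N\sum_{i,b}|O_ie_b-O_i'e_b|^2,\qquad v_i=\sum_bO_ie_b\times O_i'e_b.
$$

Then

$$
\dot y=2(\eta-h',v),\qquad |v_i|\le3,\qquad\|v\|\le\sqrt{3y},\qquad\|\tilde S-S'\|\le\sqrt y+b_0.
$$

Insert (B1). The term $\bar J\mathcal A_K(\tilde S-S')$ contributes at most $6K(y+b_0^2)$ to $\dot y$. The oscillating term, when present, is integrated by parts. Its time integral is at most

$$
\frac{CK}\omega\Big(1+\int_0^t(\|\eta\|+\|h'\|)\Big)=o_P(1).
$$

Gronwall's inequality yields

$$
\sup_{[0,t]}y\le6e^{6Kt}\left[Ktb_0^2+Z_K+Z_K'+o_P(1)\right].
$$

Since $e^{6Kt-cK^2}\to0$, we first choose $K$ large and then let $b_0$ vanish. It follows that $\sup y\to0$ in probability.

Now $\|\bar B-B'\|_2\le C(\sqrt y+b_0)$ and $\|P-P'\|_2\le Cb_0$. By (B5) and (B6), $WP-W'P'$ vanishes in each norm. Mirsky's inequality bounds the summed differences of singular values by the trace norm, so

$$
N^{-1}\sum_k|r_k-r_k'|\le\|WP-W'P'\|_1.
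$$

Also $D=\frac12\|WP\|_2^2$. This proves (a) and (b).

Appendix C shows that at infinite temperature $D=1+\frac29t^2\sum_ba_b^2+o(t^2)$. The sum is $1+2\varepsilon^2+2\delta^2$ for $J$ and $1+2\varepsilon^2$ for $J^*$, which gives the stated difference. ∎

**Proof of Theorem 3(b).** Here $\bar J=-e_1e_1^T$. The quantity $y_1=N^{-1}\sum_i|O_ie_1-e_1|^2$ satisfies $\dot y_1=2(\eta,v)$, now with $v_i=O_ie_1\times e_1$. The $\bar J$ term of (B1) is orthogonal to $v$. Treating the other terms as before gives $\sup y_1\le2Z_K+o_P(1)$ for every $K$, so $\sup y_1=o_P(1)$.

By (B5) we may therefore replace $\bar B$ by the constant matrix

$$
B^0_{ij}=-\mathcal A_{ij}\,(S_i(0)\times e_1)\,e_1^T.
$$

It satisfies $(B^0)^2=0$, so its propagator is $1+tB^0$. It has no diagonal blocks, and $\|B^0\|_2\le1$. Hence $D\le1+t^2/2+o_P(1)$.

The sum $\sum_kr_k$ is the logarithm of the norm of the $N$th exterior power of $M$, so it is subadditive in time. Stationarity and concavity of the logarithm give, for every $t$,

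$$
\frac{\langle h_{\rm KS}\rangle}N\le\frac{\langle\sum_kr_k\rangle}{Nt}\le\frac{\langle\ln2D\rangle}{2t}.
$$

Since $D$ is bounded by (B3), the limit superior is at most $\ln(2+t^2)/(2t)$. Letting $t\to\infty$ proves (11). ∎

## Appendix C: Derivation of Theorem 1

**Reduction to two moments.** Let $\mathsf I=\bigoplus_iS_i(0)^\times$ be the complex structure of the tangent space. The antilinear part of the tangent map is $V=\frac12(PWP+\mathsf IW\mathsf I)$. By the symplectic singular value decomposition, its singular values on that space are $\sinh r_k$, each repeated twice.

We have

$$
\|\bar W-1-t\bar B(0)\|_2\le Ct^2+Ct\int_0^t\|\eta\|.
$$

By (B3) and (B6), the difference between $V/t$ and the antilinear part of $\bar B(0)$ therefore vanishes in each norm, in the limit followed by $t\to0$.

Choose right-handed orthonormal frames $(f_j',f_j'',S_j(0))$ and put $f_j=f_j'+if_j''$. Up to an overall phase, this antilinear part is complex conjugation followed by the matrix

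$$
X_{jl}=\tfrac12\mathcal A_{jl}\,f_j^T\bar Jf_l.
$$

Define $q_{2n}=N^{-1}\mathrm{Tr}(XX^\dagger)^n$ and $Y_n=N^{-1}\sum_k\sinh^{2n}r_k$. Then $Y_n/t^{2n}-q_{2n}\to0$ for $n=1,2$, and $Y_3\le Ct^6$.

Since $D=1+2Y_1$ and $2\ln\cosh r=\ln(1+\sinh^2r)$,

$$
G_t=\frac{2Y_1-2Y_1^2+O(t^6)}{2Y_1-Y_2+O(t^6)}-1,\qquad\text{so}\qquad g=\frac{q_4-2q_2^2}{2q_2}, \tag{C1}
$$

where the moments take the limiting values computed next.

**Evaluation.** By part (ii) of the Lemma and the law of large numbers, we may average the moments over independent spins of law $\varrho_x$. Put

$$
\Gamma=\langle f_jf_j^\dagger\rangle=\langle P_j+iS_j^\times\rangle,\qquad F(S_j)=\tfrac14\mathrm{tr}\left[\bar J\Gamma\bar J(P_j-iS_j^\times)\right].
$$

Thus $F$ is the average of $|f_j^T\bar Jf_l|^2/4$ over a neighbor $l$.

The closed four-step walks from a site comprise $2z^2+O(z)$ walks on two adjacent bonds, $z^2+O(z)$ plaquettes, and $O(z)$ others. In the limit,

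$$
q_2=\langle F\rangle,\qquad q_4-2q_2^2=2\,\mathrm{Var}\,F+\tfrac1{16}\mathrm{tr}\left[(\bar J\Gamma\bar J\Gamma^T)^2\right]. \tag{C2}
$$

For $\kappa<3$, $\Gamma=\frac23$ and $F=\frac16\sum_ba_b^2(1-S_b^2)$. Use $\langle S_b^4\rangle=1/5$ and $\langle S_b^2S_c^2\rangle=1/15$ for $b\ne c$. This gives

$$
q_2=\frac{\sum a_b^2}9,\qquad 2\,\mathrm{Var}\,F=\frac{3\sum a_b^4-(\sum a_b^2)^2}{405}.
$$

The plaquette term is $\sum a_b^4/81$, and (6) follows.

For $\kappa>3$, the variable $s=S\cdot e_1$ has the moments

$$
\langle s\rangle=\mu,\qquad\langle1-s^2\rangle=\frac{2\mathcal L(x)}x=2\theta,\qquad\langle(1-s^2)^2\rangle=\frac{8(1-3\theta)}{x^2}.
$$

The matrix $\Gamma$ has eigenvalue $2\theta$ on $e_1$ and eigenvalues $1-\theta\pm\mu$ on the two circular polarizations. Transposition exchanges the latter two, and $J^*$ commutes with $\Gamma$. Hence $F$ is the function in Theorem 1, $q_2=\theta^2+\varepsilon^2\Delta/2$, and the plaquette term is $\theta^4+\varepsilon^4\Delta^2/8$. This proves (7).

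**Near the transition.** To the orders needed,

$$
\theta\simeq\frac13-\frac{x^2}{45},\qquad\kappa-3\simeq\frac{x^2}5,\qquad\mu\simeq\frac x3,\qquad\Delta\simeq\frac49-\frac{11x^2}{135},
$$

$$
\mathrm{Var}\,s^2\simeq\frac4{45}+\frac{8x^2}{945},\qquad\mathrm{Cov}(s^2,s)\simeq\frac{4x}{45},\qquad\mathrm{Var}\,s\simeq\frac13.
$$

Substitution in (C2) gives, up to $O(x^4)$,

$$
q_2=\frac{1+2\varepsilon^2}9-\frac{4+11\varepsilon^2}{270}x^2,
$$

$$
q_4-2q_2^2=\frac{7-4\varepsilon^2+12\varepsilon^4}{405}+\frac{33\varepsilon^4+788\varepsilon^2-296}{85050}x^2.
$$

Equations (8) and (9) now follow from (C1) and (6).

**Remaining assertions.** As $\kappa\to\infty$, $\langle(1-s)^n\rangle=O(\theta^n)$. Since $1-\theta-\mu=\frac12\langle(1-s)^2\rangle$, we have $0\le F\le C[\theta^2+(1-s)^2]$ and $0\le\Delta\le C\theta^2$. Thus $g=O(\theta^2)$.

For $\varepsilon=0$, Eq. (7) reduces to $g=2(1-3\theta)/x^2-\theta^2/2$. In terms of modified spherical Bessel functions,

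$$
\frac{1-3\theta}{x^2\theta}=\frac{i_2(x)}{x\,i_1(x)}\le\frac15,
$$

because the ratios of corresponding Taylor coefficients are $1/(2n+5)$. Therefore $g\le2\theta/5-\theta^2/2<7/90$ for $\theta<1/3$. For $\kappa<3$ the strict inequality follows from (8). ∎

## Appendix D: Exponential growth in the paramagnet

By Theorem 2(a), it suffices to prove (10) at infinite temperature. Recall that $a_2=\varepsilon+\delta$.

**Expansion in walks.** Let $U_j(t)$ be the rotation generated by $h_j$, and put

$$
R_j(t,t')=U_j(t)S_j(0)^\times U_j(t')^T.
$$

The block $M_{ji}(t)$ is the sum, over walks $i=j_0,j_1,\dots,j_n=j$, of

$$
z^{-n/2}\int_{0<t_1<\dots<t_n<t}R_{j_n}(t,t_n)J\cdots R_{j_1}(t_2,t_1)J\,U_i(t_1)P_i\;d^nt. \tag{D1}
$$

Each entry into a site supplies one factor $R$. The quantities below are sums over closed walks, which converge uniformly in $L$ and $d$ by (A1). We may therefore take the limit at fixed walk lengths.

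**Distinct sites become independent.** By (B2), changing $S_l(0)$ changes $S_j(0)$ and $U_j(t')$, for $|t'|\le t$, by at most $C(e^{t\mathcal A})_{jl}$.

For functions of independent variables, the martingale decomposition bounds a covariance by the sum over $l$ of the products of such changes. For distinct sites $j,j'$ this sum is $C(e^{2t\mathcal A})_{jj'}$. It is $O(z^{-1/2})$, because the exponential factorizes over lattice axes and at least one factor is off-diagonal. Averages of products over finitely many distinct sites therefore factorize in the limit.

**A spin becomes independent of its own rotation.** Define the bounded, nondecreasing function

$$
\Theta(t)=\limsup\ \sup_{0\le t'\le t}\big\langle\|\partial U_i(t')/\partial S_i(0)\|^2\big\rangle^{1/2}
$$

on any bounded time interval. Stationarity gives $\langle R_j(t',t'')\rangle=\langle U_j(t'-t'')S_j(0)^\times\rangle$. By the Poincaré inequality on the sphere, its limiting norm is at most $C\Theta(t)$ for $0\le t'-t''\le t$.

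The derivative of $h_i(t)$ with respect to $S_i(0)$ is $J(\mathcal AM)_{ii}$. Its mean square is a sum over pairs of closed walks from $i$. We count these as in Wigner's moment method.

There are at most $C_\ell z^v$ walks of length $\ell$ that visit $v$ sites other than $i$, and each has weight $z^{-\ell/2}$. If all those sites are entered at least twice, then $2v\le\ell-1$, so such walks are negligible. Pairs sharing a site other than $i$ must share a lattice axis, and by permutation symmetry they form a fraction $O(1/d)$.

In each remaining pair, each walk has a site that it enters once and that the other walk avoids. Factorization replaces the two corresponding factors $R$ by their means. Hence

$$
\limsup\langle\|(\mathcal AM(t))_{ii}\|^2\rangle\le C\Theta(t)^2.
$$

Since $\|\delta U_i(t)\|\le\int_0^t|\delta h_i|$, we obtain $\Theta(t)\le C\int_0^t\Theta$, and so $\Theta=0$. The same holds for negative times.

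The bound $\langle|h_i|^2\rangle\le1$ makes the laws of $U_i(\cdot)$ tight. Pass to a convergent subsequence. In the limiting process, $S(0)$ is uniform and independent of $U(\cdot)$. The kernel $R$ is stationary and has mean zero.

**Only ladders survive.** The mean $\langle D\rangle=\frac12\sum_j\langle\|M_{ji}\|_F^2\rangle$, with the Frobenius norm, is a sum over pairs of walks from $i$ to a common endpoint. Let their lengths be $n,n'$, and let them visit $v$ other sites in total.

If one of those sites is entered only once, the term vanishes because $\langle R\rangle=0$. Otherwise $2v\le n+n'$. The count above leaves only pairs with $2v=n+n'$ in which every new site is reached along a new axis.

The visited sites then form a tree, each of whose edges is traversed exactly twice. A leaf other than $i$ is entered twice and never left, so both walks end there. The tree is therefore a path, and the walks coincide. There are $z^n(1+o(1))$ such pairs. Thus

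$$
D_\infty(t)=\frac12\sum_{n\ge0}\Big\langle\big\|(R^{(n)}J\cdots R^{(1)}J\,U^{(0)}P^{(0)})(t)\big\|_F^2\Big\rangle, \tag{D2}
$$

with independent copies of the limiting process, and time integrations as in (D1).

**The ladder kernel.** For $\lambda>0$, let $R^\lambda$ be the operator on $L^2(\mathbb R;\mathbb C^3)$ with kernel $e^{-\lambda(t-t')}R(t,t')\mathbf 1_{t>t'}$. Define measures $k_{ab}$ by

$$
\int e^{i\nu t-i\nu't'}k_{ab}(d\nu,d\nu')=\int\langle R^\lambda_{ab}(t,u+t')R^\lambda_{ab}(0,u)\rangle\,du. \tag{D3}
$$

They are positive: $k_{ab}$ is $d\nu'/2\pi$ times the power spectrum of component $a$ of the response to $e_be^{i\nu't}$.

Let $Y$ be a diagonal Fourier multiplier. By stationarity and symmetry under $\pi$ rotations about the axes, $\langle R^{\lambda\dagger}YR^\lambda\rangle$ is another diagonal multiplier $\mathcal KY$, given by

$$
(\mathcal KY)_b(\nu')\frac{d\nu'}{2\pi}=\sum_a\int_\nu Y_a(\nu)\,k_{ab}(d\nu,d\nu').
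$$

Time reversal, $S(t)\to-S(-t)$, shows that $R(t,t')$ and $R(-t',-t)^T$ have the same law. Hence $k_{ab}(d\nu,d\nu')=k_{ba}(d\nu',d\nu)$. Thus $\mathcal K$ preserves positivity and is symmetric for the scalar product $(Y|Y')=\sum_b\int Y_bY_b'\,d\nu/2\pi$.

Write $c_b(t)=\langle U_{bb}(t)\rangle=\int e^{i\nu t}\chi_b(d\nu)$, where $\chi_b$ is a symmetric probability measure. The equation of motion gives

$$
1-c_b(t)\le\frac{t^2}2\langle|h_i\times e_b|^2\rangle=\frac{t^2}6\sum_{c\ne b}a_c^2. \tag{D4}
$$

The second moment of $\chi_b$ is therefore at most $2/3$. Averaging over the independent spin $S(0)$ gives

$$
w_b(\nu):=(\mathcal K1)_b(\nu)=\frac23\int\frac{\chi_b(d\nu_0)}{\lambda^2+(\nu-\nu_0)^2}, \tag{D5}
$$

$$
\langle R_{ab}(t,0)^2\rangle=\tfrac13\langle1-U_{ab}(t)^2\rangle. \tag{D6}
$$

By (D5) and the Schur test, $\mathcal K$ is bounded. Row $b$ of the initial factor $e^{-\lambda t}U(t)P\,\mathbf 1_{t>0}$ also has power spectrum $w_b$. Equation (D2) therefore becomes

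$$
\int_0^\infty e^{-2\lambda t}D_\infty(t)\,dt=\frac12\sum_{n\ge0}\big(w\,\big|\,(J^2\mathcal K)^n1\big). \tag{D7}
$$

**Lower bound.** Suppose $a_2>0$, and take $\lambda=a_2^2/15$. Let $\phi$ be the indicator of $b\in\{1,2\}$, $|\nu|\le4$. Then $(\phi|\phi)=8/\pi$.

Since $\sum_{a,b\le2}U_{ab}^2\le2$, Eqs. (D3) and (D6) give

$$
\sum_{a,b\le2}k_{ab}(\mathbb R^2)\ge\frac1{3\lambda}.
$$

By (D5), $3\lambda w_b\,d\nu/2\pi$ is the convolution of $\chi_b$ with a Cauchy distribution of width $\lambda$. The mass of $\chi_b$ outside $[-3,3]$ is at most $2/27$. The Cauchy mass outside $[-1,1]$ is at most $2\lambda/\pi$. Subtracting the tails in both frequency variables, we obtain

$$
a_2^2(\phi|\mathcal K\phi)\ge5\left[1-4\left(\frac2{27}+\frac2{15\pi}\right)\right]>2.66>\frac8\pi.
$$

Let $\mathcal K_0$ be the compression of $a_2^2\mathcal K$ to the support of $\phi$. Positivity gives $(J^2\mathcal K)^n1\ge\mathcal K_0^n\phi$ pointwise. For even $n$, Jensen's inequality for the spectral measure of $\mathcal K_0$ gives $(\phi|\mathcal K_0^n\phi)\ge(\phi|\phi)$. Since $w$ is bounded below on the support of $\phi$, the series (D7) diverges. Hence $\lambda_L\ge a_2^2/15$.

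**Upper bound.** By Minkowski's inequality, the density of $k_{ab}(\mathbb R,d\nu')$ with respect to $d\nu'/2\pi$ is at most

$$
\left(\int_0^\infty e^{-\lambda t}\langle R_{ab}(t,0)^2\rangle^{1/2}dt\right)^2\le\frac1{3\lambda^2}.
$$

For $a=b=1$, Eqs. (D4) and (D6) give $\langle R_{11}^2\rangle\le2a_2^2t^2/9$, which gives the bound $2a_2^2/(9\lambda^4)$.

Take $\alpha\in[a_2,1]$ with $0<\alpha<\lambda^2$, and let $Y=(1,\alpha,\alpha)$. These bounds give $J^2\mathcal KY\le(\alpha/\lambda^2)Y$. Since $1\le Y/\alpha$ and $w$ is integrable, (D7) converges. This works for every $\lambda>\sqrt{a_2}$, so $\lambda_L\le\sqrt{a_2}$. ∎
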